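\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\id}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\sM}{\mathsf{M}}

\title{A short proof of the off-shell equation\\ for the Temperley-Lieb spin-$s$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the off-shell equations obtained by Nepomechie and Pimenta for the Bethe vectors of the open Temperley-Lieb spin-1 chain. It uses a crossing relation and one exchange relation, and the extra terms produced by the reflection algebra never have to be computed. The argument is the same for every spin $s$, so it also proves the off-shell equations that these authors conjectured for $s>1$.
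\end{abstract}

\section{Introduction}

The central step of the algebraic Bethe ansatz for an open spin chain \cite{Sklyanin} is the off-shell equation, which gives the action of the transfer matrix on a Bethe vector with arbitrary rapidities. Both the eigenvalues and the Bethe equations are read off from it.

This step has been troublesome for the chains built from the Temperley-Lieb (TL) algebra \cite{TL}. To define them, let $s\in\{\frac12,1,\frac32,\dots\}$ and $n=2s+1$, and let $|1\rangle,\dots,|n\rangle$ be the standard basis of $\mathbb{C}^n$. Fix a nonzero complex number $Q$, together with a square root of it, and put \cite{BMNR}
\begin{equation}\label{X}
X=|b\rangle\langle b|\,,\qquad
|b\rangle=\sum_{k=1}^n\beta_k\,|k,n+1-k\rangle\,,\qquad
\beta_k=(-1)^{k-1}Q^{k-1-s}\,.
\end{equation}
Bras are transposes of kets, with no complex conjugation. The operators $X_{i,i+1}$ on the quantum space $(\mathbb{C}^n)^{\otimes N}$ represent the TL algebra with loop weight
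\begin{equation}
c=\langle b|b\rangle=\sum_{m=-s}^{s}Q^{2m}=-(q+q^{-1})\,,
\end{equation}
where the last equality defines $q$. The chain with free ends has the Hamiltonian $\sum_{i=1}^{N-1}X_{i,i+1}$. It is the quantum-group-invariant XXZ chain for $s=\frac12$, and the deformed biquadratic chain for $s=1$. For treatments by other methods, see \textit{e.g.} \cite{BB,KLS,Kulish,AK}.

Nepomechie and Pimenta conjectured in \cite{NP1} that, for every $s$, the vectors generated by one corner entry of the double-row monodromy matrix obey the off-shell equation known for $s=\frac12$ \cite{Sklyanin}. They proved the case $s=1$ in \cite[Propositions 2 and 4]{NP2}, which is the only earlier proof for any $s>\frac12$ that we know of. There, two diagonal operators are moved through a string of creation operators by means of five exchange relations. Every resulting term is computed, in two inductions that involve ten identities among sums over the rapidities. Many of these terms then cancel in the transfer matrix.

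Our purpose is to avoid that computation. We work modulo a class of terms which contribute neither to the transfer matrix nor to the next step of the induction. What is left is one short induction, based on two partial fraction expansions that do not involve the number of rapidities. The size of the auxiliary space plays no role, and we obtain the off-shell equations for all $s$. The only result that we quote is the standard reflection equation, which is also the starting point of \cite{NP2}.

One of our ingredients, the crossing relation, has well-known precedents. It is an operator form of boundary crossing \cite{GZ}. For $s=\frac12$ it goes back to Sklyanin \cite{Sklyanin}, and Niccoli \cite[section 2.2]{Niccoli} used it to write the transfer matrix in terms of a single diagonal entry, as we do here. The symmetry relation of the twisted Yangian serves a similar purpose in \cite{GMR}.

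Section \ref{sec:transfer} defines the transfer matrix and proves the crossing relation. Section \ref{sec:ABA} contains the main results, Propositions \ref{p:right} and \ref{p:left}. In section \ref{sec:discussion} we explain the cancellations found in \cite{NP2} and mention what remains to be done.

\section{Transfer matrix}\label{sec:transfer}

We use the normalizations of \cite{NP1,NP2}. With $\mP$ the permutation on $\mathbb{C}^n\otimes\mathbb{C}^n$, the TL solution of the Yang-Baxter equation is \cite{Jones}
\begin{equation}
R(u)=\mP\check R(u)\,,\qquad \check R(u)=\omega(qu)+\omega(u)X\,,\qquad \omega(u)=u-u^{-1}\,.
\end{equation}
The double-row monodromy matrix, with auxiliary space $0$, and the transfer matrix are
\begin{gather}
U_0(u)=R_{0N}(u)\cdots R_{01}(u)\,R_{10}(u)\cdots R_{N0}(u)\,,\label{U}\\
t(u)=\tr_0\left[\sM_0\,U_0(u)\right]\,,\qquad \sM=\operatorname{diag}(\beta_1^2,\dots,\beta_n^2)\,.\label{t}
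\end{gather}
By Sklyanin's construction \cite{Sklyanin,MN}, the reflection equation
\[
R_{12}(u/v)\,U_1(u)\,R_{21}(uv)\,U_2(v)=U_2(v)\,R_{12}(uv)\,U_1(u)\,R_{21}(u/v)
\]
holds, where $1$ and $2$ now label two auxiliary spaces. Since $R_{21}=\check R_{12}\mP$, conjugation by $\mP$ turns it into
\begin{equation}\label{RE}
\check R_{12}(u/v)\,U_1(u)\,\check R_{12}(uv)\,U_1(v)=U_1(v)\,\check R_{12}(uv)\,U_1(u)\,\check R_{12}(u/v)\,.
\end{equation}
From (\ref{X}), (\ref{t}) and $(\beta_k\beta_{n+1-k})^2=1$ we also read off
\begin{equation}\label{facts}
\langle b|U_1(u)|b\rangle=t(u)\,,\qquad \tr_2\left[\sM_2X_{12}\right]=\id\,,\qquad \tr\sM=c\,.
\end{equation}

Let us introduce the involution $u\mapsto u^*$ and two functions exchanged by it,
\begin{equation}\label{ad}
u^*=\frac{1}{qu}\,,\qquad a(u)=-\frac{\omega(q^2u^2)}{\omega(qu^2)}\,,\qquad d(u)=a(u^*)=-\frac{\omega(u^2)}{\omega(qu^2)}\,.
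\end{equation}
Note that $a(u)+d(u)=c$.

\begin{prop}\label{p:cross}
The entries $U_{jk}(u)$ of $U_0(u)$ in the auxiliary space obey the crossing relation
\begin{equation}\label{cross}
a(u)\,U_{jk}(u)+d(u)\,U_{jk}(u^*)=\delta_{jk}\,t(u)\,.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $N$. For $N=0$ the claim is $a+d=c$. Let primes refer to the chain on the first $N-1$ sites. The induction hypothesis implies $t'(u^*)=t'(u)$, because the left-hand side of (\ref{cross}) is invariant under $u\mapsto u^*$. Put $p=\omega(qu)$ and $r=\omega(u)$. The involution sends $(p,r)$ to $(-r,-p)$, and
\begin{equation}\label{pr}
ar^2+dp^2=-\frac{pr}{\omega(qu^2)}\left[(qu+q^{-1}u^{-1})\,r+(u+u^{-1})\,p\right]=-2pr\,.
\end{equation}
We have $U_0=R_{0N}U_0'R_{N0}=\check R_{N0}U_N'\check R_{N0}$, where site $N$ serves as the auxiliary space of $U_N'$. Expanding this product and using (\ref{facts}), we get
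\begin{align*}
U_0(u)&=p^2\,U_N'(u)+pr\left[X_{N0}U_N'(u)+U_N'(u)X_{N0}\right]+r^2\,t'(u)X_{N0}\,,\\
t(u)&=(cp^2+2pr)\,U_N'(u)+r^2\,t'(u)\,.
\end{align*}
The induction hypothesis now gives
\begin{align*}
a\,U_0(u)+d\,U_0(u^*)&=ap^2\,U_N'(u)+dr^2\,U_N'(u^*)+(2pr+ar^2+dp^2)\,t'(u)X_{N0}\,,\\
t(u)&=(cp^2+2pr+ar^2)\,U_N'(u)+dr^2\,U_N'(u^*)\,.
\end{align*}
The right-hand sides agree by (\ref{pr}) and $c=a+d$.
\end{proof}

\section{Algebraic Bethe ansatz}\label{sec:ABA}

We give names to three entries of the monodromy matrix,
\begin{equation}
\mA(u)=U_{11}(u)\,,\qquad \mB(u)=U_{1n}(u)\,,\qquad \mC(u)=U_{n1}(u)\,.
\end{equation}
Two special cases of Proposition \ref{p:cross} are
\begin{equation}\label{tA}
t(u)=a(u)\mA(u)+d(u)\mA(u^*)\,,\qquad d(u)\mB(u^*)=-a(u)\mB(u)\,.
\end{equation}
We proceed in three steps:
\begin{enumerate}
\item Extract from (\ref{RE}) an exchange relation between $\mB$ and the first row of $U$.
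\item Find the action of $\mA(u)$ on a Bethe vector, up to terms that drop out of (\ref{tA}).
\item Deduce the action of $t(u)$, and transpose it to treat the dual vector.
\end{enumerate}
All our formulas are identities between rational functions of the spectral parameters, so these parameters may be taken generic in the proofs. No such assumption is made on $Q$.

\subsection{Bethe vector}

The reference state is $|0\rangle=|1\rangle^{\otimes N}$. Since $X|1,1\rangle=0$, each factor in (\ref{U}) multiplies $|1\rangle\otimes|0\rangle$ by $\omega(qu)$. Hence
\begin{equation}\label{vac}
\mA(u)|0\rangle=\Lambda_1(u)|0\rangle\,,\qquad \Lambda_1(u)=\omega(qu)^{2N}\,.
\end{equation}
We also set $\Lambda_2(u)=\Lambda_1(u^*)=\omega(u)^{2N}$. The coefficients of the exchange relation are built from the function
\begin{equation}\label{g}
g(u,v)=\frac{\omega(qv/u)}{\omega(v/u)}=q^{-1}-\frac{\omega(q)\,v^2}{u^2-v^2}\,,\qquad\text{for which}\quad
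g(u,v^*)=\frac{\omega(uv)}{\omega(quv)}\,.
\end{equation}
In particular, the functions $f$ and $h$ of \cite{NP2} are
\begin{equation}\label{fh}
\begin{aligned}
f(u,v)&=g(u,v)\,g(u,v^*)=\frac{\omega(q^{-1}u/v)\,\omega(uv)}{\omega(u/v)\,\omega(quv)}\,,\\
h(u,v)&=f(u^*,v)=\frac{\omega(qu/v)\,\omega(q^2uv)}{\omega(u/v)\,\omega(quv)}\,.
\end{aligned}
\end{equation}

\begin{prop}\label{p:exch}
For $k=1,\dots,n$,
\begin{equation}\label{exch}
f(u,v)\left[\mB(v)U_{1k}(u)-\mB(u)U_{1k}(v)\right]
=\delta_{k1}\Big[\sum_{j=1}^nU_{1j}(u)U_{jn}(v)+g(u,v^*)\,\mB(u)\,t(v)\Big]\,.
\end{equation}
\end{prop}

\begin{proof}
Let $W(u,v)=U_1(u)\left[1+g(u,v^*)X\right]U_1(v)$, and note that $g(u,v^*)$ is symmetric in $u$ and $v$. After interchanging $u$ and $v$ and removing scalar factors, (\ref{RE}) reads
\[
\left[g(u,v)+X\right]W(v,u)=W(u,v)\left[g(u,v)+X\right]\,.
\]
Take the matrix element between $\langle1,1|$ and $|k,n\rangle$ in the two auxiliary spaces. Since $\langle1,1|X=0$ and $X|k,n\rangle=\delta_{k1}\beta_1|b\rangle$, we find
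\begin{equation}\label{sandwich}
g(u,v)\,\langle1,1|\left[W(v,u)-W(u,v)\right]|k,n\rangle=\delta_{k1}\,\beta_1\,\langle1,1|W(u,v)|b\rangle\,.
\end{equation}
Any matrix $Z$ acting in the first auxiliary space satisfies
\[
\langle1,1|Z_1|k,n\rangle=0\,,\qquad \langle1,1|Z_1|b\rangle=\beta_nZ_{1n}\,,\qquad \langle b|Z_1|k,n\rangle=\beta_1Z_{1k}\,.
\]
Together with $X=|b\rangle\langle b|$ and (\ref{facts}), this gives
\begin{align*}
\langle1,1|W(u,v)|k,n\rangle&=\beta_1\beta_n\,g(u,v^*)\,\mB(u)U_{1k}(v)\,,\\
\langle1,1|W(u,v)|b\rangle&=\beta_n\Big[\sum_{j=1}^nU_{1j}(u)U_{jn}(v)+g(u,v^*)\,\mB(u)\,t(v)\Big]\,.
\end{align*}
Thus (\ref{sandwich}) is $\beta_1\beta_n$ times (\ref{exch}).
\end{proof}

The case $k=n$ says that $\mB(u)$ and $\mB(v)$ commute. For any $M\ge0$, the Bethe vector
\begin{equation}\label{BV}
|\bar u\rangle=\mB(u_1)\cdots\mB(u_M)|0\rangle\,,\qquad \bar u=\{u_1,\dots,u_M\}\,,
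\end{equation}
is therefore symmetric in its rapidities. We write $\bar u_i$ for $\bar u$ with $u_i$ omitted, so that $|\{u,\bar u_i\}\rangle=\mB(u)|\bar u_i\rangle$.

We come to the main point. Regard $u$ as the variable and all other spectral parameters as fixed. Call a function of $u$ with values in the quantum space \emph{negligible} if it has the form
\begin{equation}\label{negl}
\rho(u)=\sum_{k=2}^nU_{1k}(u)\,\xi_k\,,\qquad\text{with vectors $\xi_k$ independent of $u$}\,,
\end{equation}
and write $\equiv$ for equality up to a negligible function. For example, $\mB(u)\xi\equiv0$ for every constant vector $\xi$. Negligible functions have two useful properties. The first, immediate from (\ref{cross}), is
\begin{equation}\label{drop}
a(u)\rho(u)+d(u)\rho(u^*)=0\,.
\end{equation}
For the second, define a linear map $L_v$ on vector-valued functions $\psi(u)$ by
\begin{equation}\label{L}
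\begin{aligned}
L_v[\psi(u)]={}&f(u,v)\left[\mB(v)\psi(u)-\mB(u)\psi(v)\right]\\
&-g(u,v^*)\,\mB(u)\left[a(v)\psi(v)+d(v)\psi(v^*)\right]\,.
\end{aligned}
\end{equation}
For a constant vector $\xi$, Propositions \ref{p:cross} and \ref{p:exch} give
\[
L_v[U_{1k}(u)\xi]=\delta_{k1}\sum_{j=1}^nU_{1j}(u)\,U_{jn}(v)\xi\,.
\]
The cases $k\ge2$ show that \emph{$L_v$ annihilates every negligible function}. In the case $k=1$ the terms with $j\geq2$ are negligible, so $L_v[\mA(u)\xi]\equiv\mA(u)\mB(v)\xi$. Consequently,
\begin{equation}\label{step}
\mA(u)\,\xi\equiv\psi(u)\qquad\Longrightarrow\qquad \mA(u)\,\mB(v)\,\xi\equiv L_v[\psi(u)]\,.
\end{equation}
We may therefore add the rapidities one at a time and discard negligible terms at each stage.

\begin{prop}\label{p:A}
Let $F(y;\bar u)=\Lambda_1(y)\prod_{w\in\bar u}f(y,w)$. Then
\begin{equation}\label{Aaction}
\begin{aligned}
\mA(u)|\bar u\rangle\equiv{}&F(u;\bar u)\,|\bar u\rangle\\
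&+\sum_{i=1}^Md(u_i)\left[g(u,u_i)F(u_i;\bar u_i)-g(u,u_i^*)F(u_i^*;\bar u_i)\right]\mB(u)|\bar u_i\rangle\,.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
We need two partial fraction expansions, in which $\kappa_1$ and $\kappa_2$ do not depend on $u$:
\begin{gather}
f(u,v)+a(v)g(u,v^*)=-d(v)g(u,v)+\kappa_1\,,\label{pf1}\\
\begin{aligned}
&f(u,v)\left[g(u,y)-g(v,y)\right]-a(v)g(u,v^*)\left[g(v,y)-g(v^*,y)\right]\\
&\hspace{7cm}=f(y,v)g(u,y)+\kappa_2\,.
\end{aligned}\label{pf2}
\end{gather}
All terms are rational in $u^2$, bounded at infinity, and have only simple poles, so it suffices to compare residues. By (\ref{ad}) and (\ref{g}), $g(v,v^*)=-d(v)$ and $g(v^*,v)=-a(v)$. Hence $f(u,v)=g(u,v)g(u,v^*)$ has the residue of $-d(v)g(u,v)$ at $u^2=v^2$, and that of $-a(v)g(u,v^*)$ at $u^2=v^{*2}$. This proves (\ref{pf1}). It also shows that the two terms on the left of (\ref{pf2}) have opposite residues at $u^2=v^{*2}$. At $u^2=v^2$ the first bracket vanishes, so there is no pole, and at $u^2=y^2$ both sides have the residue of $f(y,v)g(u,y)$. This proves (\ref{pf2}).

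Let $\phi$ be a scalar function and $\xi$ a constant vector. Inserting (\ref{pf1}) in (\ref{L}), we obtain
\begin{equation}\label{L1}
L_v[\phi(u)\xi]\equiv f(u,v)\phi(u)\,\mB(v)\xi+d(v)\left[g(u,v)\phi(v)-g(u,v^*)\phi(v^*)\right]\mB(u)\xi\,.
\end{equation}
Next, by the commutativity of the $\mB$'s and the second relation in (\ref{tA}), $L_v[g(u,y)\mB(u)\xi]$ equals the left-hand side of (\ref{pf2}) times $\mB(u)\mB(v)\xi$. Thus
\begin{equation}\label{L2}
L_v[g(u,y)\,\mB(u)\xi]\equiv f(y,v)\,g(u,y)\,\mB(u)\mB(v)\xi\,.
\end{equation}
In both cases the constant $\kappa_1$ or $\kappa_2$ contributes only a negligible term.

We now use induction on $M$. The case $M=0$ is (\ref{vac}). To add a rapidity $v=u_{M+1}$, we apply $L_v$ to the right-hand side of (\ref{Aaction}), according to (\ref{step}). By (\ref{L1}), the first term produces the new first term and the new summand $i=M+1$. By (\ref{L2}) with $y=u_i$ and $y=u_i^*$, each old summand is reproduced with $\bar u_i$ replaced by $\{v,\bar u_i\}$. The result is (\ref{Aaction}) for $M+1$ rapidities.
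\end{proof}

We can now prove the main result.

\begin{prop}\label{p:right}
For every spin $s$ and all $N$ and $M$, the Bethe vector (\ref{BV}) satisfies
\begin{equation}\label{offshell}
t(u)|\bar u\rangle=\Lambda(u;\bar u)\,|\bar u\rangle+\sum_{i=1}^MH(u,u_i)\,E(u_i;\bar u_i)\,|\{u,\bar u_i\}\rangle\,,
\end{equation}
where
\begin{align}
\Lambda(u;\bar u)&=a(u)\Lambda_1(u)\prod_{j=1}^Mf(u,u_j)+d(u)\Lambda_2(u)\prod_{j=1}^Mh(u,u_j)\,,\label{Lambda}\\
E(u_i;\bar u_i)&=\Lambda_1(u_i)\prod_{j\ne i}f(u_i,u_j)-\Lambda_2(u_i)\prod_{j\ne i}h(u_i,u_j)\,,\\
H(u,v)&=(q-q^{-1})\,\frac{\omega(q^2u^2)}{\omega(u/v)\,\omega(quv)}\,d(v)\,.\label{H}
\end{align}
\end{prop}

\begin{proof}
Multiply (\ref{Aaction}) by $a(u)$, and add $d(u)$ times the same relation at $u^*$. By (\ref{tA}), the left-hand side becomes $t(u)|\bar u\rangle$. By (\ref{drop}), the negligible terms disappear, and we have an exact equality. The coefficient of $|\bar u\rangle$ is
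\[
a(u)F(u;\bar u)+d(u)F(u^*;\bar u)=\Lambda(u;\bar u)\,.
\]
In the sum, (\ref{tA}) and (\ref{g}) show that $g(u,y)\mB(u)$ is replaced by
\[
a(u)\left[g(u,y)-g(u^*,y)\right]\mB(u)
=a(u)\,\frac{\omega(q)\,\omega(u/u^*)}{\omega(u/y)\,\omega(u^*/y)}\,\mB(u)
=\frac{\omega(q)\,\omega(q^2u^2)}{\omega(u/y)\,\omega(quy)}\,\mB(u)\,.
\]
The last expression is the same for $y=u_i$ and $y=u_i^*$. The coefficient of $\mB(u)|\bar u_i\rangle$ is therefore $H(u,u_i)\left[F(u_i;\bar u_i)-F(u_i^*;\bar u_i)\right]=H(u,u_i)E(u_i;\bar u_i)$.
\end{proof}

For $s=1$ this is \cite[Proposition 2]{NP2}, and for general $s$ it is the equation conjectured in \cite[section 5.1]{NP1}. If the rapidities avoid the poles of the coefficients and solve the Bethe equations $E(u_i;\bar u_i)=0$, $i=1,\dots,M$, then $|\bar u\rangle$, when nonzero, is an eigenvector of $t(u)$ with eigenvalue (\ref{Lambda}).

\subsection{Dual Bethe vector}

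Let $\langle0|=\langle1|^{\otimes N}$ and
\begin{equation}\label{dBV}
\langle\bar u|=\langle0|\,\mC(u_M)\cdots\mC(u_1)\,.
\end{equation}
These vectors require no further exchange relations.

\begin{prop}\label{p:left}
For every spin $s$ and all $N$ and $M$, with the functions (\ref{Lambda})--(\ref{H}),
\begin{equation}\label{leftoffshell}
\langle\bar u|\,t(u)=\Lambda(u;\bar u)\,\langle\bar u|+\sum_{i=1}^MH(u,u_i)\,E(u_i;\bar u_i)\,\langle\{u,\bar u_i\}|\,.
\end{equation}
\end{prop}

\begin{proof}
The matrices $\mP$ and $X$ are symmetric, so the transpose of $R_{0j}(u)$ is $R_{j0}(u)$. The product (\ref{U}) is then invariant under transposition in all spaces. In other words, the transpose of the operator $U_{jk}(u)$ is $U_{kj}(u)$. It follows that $t(u)$ is symmetric and that (\ref{dBV}) is the transpose of (\ref{BV}). Hence (\ref{leftoffshell}) is the transpose of (\ref{offshell}).
\end{proof}

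For $s=1$ this is \cite[Proposition 4]{NP2}, and for general $s$ it is the dual equation conjectured in \cite{NP1}.

\section{Discussion}\label{sec:discussion}

We have derived the right and left off-shell equations of the open TL chain from the two relations (\ref{cross}) and (\ref{exch}). Once these are established, the spin enters the argument only through the number of terms in a negligible function (\ref{negl}). This accounts for the universality observed in \cite{NP1}.

The proof also explains the cancellations in \cite{NP2}. In the notation of that paper, $t(u)=a(u)\mA(u)+Q^2\mathcal{D}(u)+\mathcal{E}(u)$, so (\ref{tA}) says that
\[
Q^2\mathcal{D}(u)+\mathcal{E}(u)=d(u)\,\mA(u^*)\,.
\]
A separate induction for $\mathcal{D}$ is therefore unnecessary. Moreover, the terms of \cite[Proposition 1]{NP2} that cancel between $\mA$ and $\mathcal{D}$ depend on $u$ only through a leftmost factor $U_{12}(u)$ or $U_{13}(u)$. They give negligible functions, and their cancellation is an instance of (\ref{drop}), whatever their coefficients may be.

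We have not addressed two other conjectures of \cite{NP1}: the highest-weight property of on-shell Bethe vectors, and the determinant formula for scalar products. Propositions \ref{p:right} and \ref{p:left} are the input needed by the linear-system method of Belliard and Slavnov \cite{BS}, which suggests one way to approach the second of these for arbitrary spin.

\end{document}
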